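\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bet}{\bar\eth}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf Huygens' Principle for Weyl's Neutrino Equation and Maxwell's Equations\\[3pt]
on Algebraically Special Space-Times:\\[3pt]
the Exclusion of Petrov Type II}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract. --- We prove that Huygens' principle fails for Weyl's neutrino equation and for Maxwell's equations on every space-time of Petrov type II. With the known results for types N, III and D, this solves Hadamard's problem for these equations on algebraically special space-times: only conformally flat metrics and metrics conformal to plane waves occur. A boost limit reduces the necessary conditions to four equations on a surface, which can be integrated by hand.
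\end{quote}

\begin{quote}
{\sc R\'esum\'e.} --- Le principe de Huygens n'est v\'erifi\'e ni par l'\'equation de Weyl ni par les \'equations de Maxwell sur un espace-temps de type II de Petrov. Ceci ach\`eve la r\'esolution du probl\`eme de Hadamard pour ces \'equations dans le cas alg\'ebriquement sp\'ecial. La preuve ram\`ene les conditions n\'ecessaires \`a quatre \'equations sur une surface.
\end{quote}

\section{Introduction}

We study Weyl's neutrino equation and the source-free Maxwell equations,
\begin{equation}\label{weyl}
\nabla^{A\dot A}\varphi_A=0\,,
\end{equation}
\begin{equation}\label{maxwell}
\nabla^{A\dot A}\varphi_{AB}=0\,,
\end{equation}
on a four-dimensional space-time with a $C^\infty$ metric of signature $(+,-,-,-)$. The whole discussion is local. Spinor and Newman--Penrose (NP) conventions are those of \cite{PR}.

One of these equations satisfies \emph{Huygens' principle} if the value of a solution at a point is always determined by the Cauchy data near the set where the null cone of that point meets the initial surface. This property is conformally invariant. \emph{Hadamard's problem} asks for the conformal classes that have it.

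The principle holds in conformally flat space-times. It also holds \cite{Gu65,Ku,Wu79} in those conformal to a plane wave,
\begin{equation}\label{pw}
ds^2=2du\left\{dv+\left[f(u)z^2+\bar f(u)\bar z^2+e(u)z\bar z\right]du\right\}-2dz\,d\bar z\,.
\end{equation}
It is conjectured that there are no other examples; see the survey \cite{BSW}. Carminati and McLenaghan proposed treating the Petrov types one at a time. For (\ref{weyl}) and (\ref{maxwell}) this has been done for type N \cite{AW,Wu94}, type D \cite{Wu89,MW} and type III \cite{MS}. To our knowledge types II and I have remained open. We settle the first of them.

\medskip
{\bf Theorem 1.} {\it Huygens' principle holds neither for (\ref{weyl}) nor for (\ref{maxwell}) on a space-time of Petrov type II.}

\medskip
The proof uses only the existence of a principal null direction of multiplicity exactly two, so it covers type D as well. Type II was the last undecided algebraically special type, and we obtain the following classification.

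\medskip
{\bf Theorem 2.} {\it Suppose that the Weyl tensor is algebraically special or zero at every point, and that (\ref{weyl}) or (\ref{maxwell}) satisfies Huygens' principle. Then each point of an open dense set has a neighbourhood which is conformally flat or conformal to a plane wave (\ref{pw}).}

\section{Previous results}

The following two theorems are needed for Theorem 2, but not for Theorem 1.

\medskip
{\bf Theorem 3} (Alvarez and W\"unsch \cite{AW}, W\"unsch \cite{Wu94}). {\it A type N space-time on which (\ref{weyl}) or (\ref{maxwell}) satisfies Huygens' principle is locally conformal to a plane wave.}

\medskip
{\bf Theorem 4} (McLenaghan and Sasse \cite{MS}). {\it Neither (\ref{weyl}) nor (\ref{maxwell}) satisfies Huygens' principle on a type III space-time.}

\medskip
The counterpart of Theorem 4 for the scalar wave equation is proved in \cite{CMS}.

The closest earlier work on type II is that of Carminati, Czapor, McLenaghan and Williams \cite{CCMW}. They derived restrictions on the repeated principal null congruence, but did not decide whether such space-times exist. Lemma 1 below should be credited to that work; we prove it in the form that we need. The idea of completing the argument with a single component of the five-index condition comes from \cite{MS}. The limit in Lemma 2 is familiar from the theory of Kundt metrics \cite{CHPP,HM} and of near-horizon geometries \cite{KL}.

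\section{Necessary conditions}

We represent symmetric spinors by polynomials. Let $\{o^A,\iota^A\}$ be a dyad, put $\zeta^A=y\,o^A+x\,\iota^A$, and define
$$
P=\Psi_{ABCD}\zeta^A\zeta^B\zeta^C\zeta^D\,,\qquad
U=\Phi_{AB\dot A\dot B}\zeta^A\zeta^B\bar\zeta^{\dot A}\bar\zeta^{\dot B}\,.
$$
An index attached to a polynomial is one left uncontracted. Thus $P_0=P_{,y}/4$, $P_1=P_{,x}/4$, $P^0=P_1$ and $P^1=-P_0$. Covariant derivatives act on the spinor before it is contracted with $\zeta$. We put
$$
\cD_K=\bar\zeta^{\dot K}\nabla_{K\dot K}\,,\qquad \cD=\zeta^K\cD_K\,,\qquad Z=\cD^KP_K\,.
$$
After differentiating in $y$ and $\bar y$ we set $y=\bar y=1$. Then
$$
\cD_0=\nabla_D+\bar x\nabla_\delta\,,\qquad \cD_1=\nabla_{\bar\delta}+\bar x\nabla_\Delta\,,\qquad \cD=\cD_0+x\cD_1\,,
$$
\begin{equation}\label{Z}
4Z=\partial_y\cD_1P-\partial_x\cD_0P\,,\qquad 3\cD^KZ_K=\partial_y\cD_1Z-\partial_x\cD_0Z\,.
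\end{equation}
For a vector $e$ of the null tetrad and a polynomial $\chi$ in $x,y$,
\begin{equation}\label{nabla}
\nabla_e\chi=e(\chi)-\left[\gamma_e(y\partial_y-x\partial_x)-\tau_e\,y\partial_x+\nu_e\,x\partial_y\right]\chi\,.
\end{equation}
Here $(\gamma_e,\tau_e,\nu_e)$ is $(\epsilon,\kappa,\pi)$, $(\gamma,\tau,\nu)$, $(\beta,\sigma,\mu)$, $(\alpha,\rho,\lambda)$ for $e=D,\Delta,\delta,\bar\delta$ respectively. The conjugate of the bracket belonging to $\bar e$ acts on $\bar x,\bar y$.

We use three necessary conditions for Huygens' principle, all of which are stated in Section 3 of \cite{MS}. The first two \cite{GW,Wu79} are
\begin{equation}\tag{III}
\cD^KZ_K+U^{KL}P_{KL}=0\,,
\end{equation}
\begin{equation}\tag{V}
k_1Q_1+k_2Q_2=0\,,
\end{equation}
where
\begin{align*}
Q_1&=\nabla_eP\,\nabla^e\bar P-16Z\bar Z+8\Rea\,(P^K\cD_K\bar Z)-8P^K\bar P^{\dot K}U_{K\dot K}-8\Lambda P\bar P\,,\\
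Q_2&=2\Rea\,(\bar Z_K\cD P^K-P^K\cD\bar Z_K)+2Z\bar Z+2P^K\bar P^{\dot K}U_{K\dot K}-2\Lambda P\bar P\,.
\end{align*}
The constants $(k_1,k_2)$ are $(8,13)$ for (\ref{weyl}) and $(5,16)$ for (\ref{maxwell}). We need only the inequalities
\begin{equation}\label{ineq}
0<k_2<4k_1\,.
\end{equation}

The third is the five-index condition of Alvarez and W\"unsch \cite{AW,Wu94}. For both equations it reads
\begin{multline*}
TS\big[\,4\,{}^*C^k{}_{ab}{}^l\,C^u{}_{del;ukc}-6\,{}^*C^k{}_{bc}{}^l{}_{;a}\,C^u{}_{del;uk}
+26\,{}^*C^u{}_{ab}{}^k{}_{;u}\,C^v{}_{dek;vc}\\
+{}^*C^k{}_{ab}{}^l{}_{;}{}^n\,C_{kdel;nc}\,\big]+\cdots=0\,.
\end{multline*}
Here $TS$ denotes the trace-free symmetric part, and the dots stand for terms cubic in the curvature and its derivatives. Contract all free indices with $\xi^a=\zeta^A\bar\zeta^{\dot A}$, and use
$$
C_{kabl}\xi^a\xi^b=-P_{KL}\bar\zeta_{\dot K}\bar\zeta_{\dot L}+\text{c.c.}\,,\qquad
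C^u{}_{del;u}\xi^d\xi^e=Z_L\bar\zeta_{\dot L}+\text{c.c.}
$$
The condition becomes
\begin{equation}\tag{VI}
X-\bar X+\cdots=0\,,
\end{equation}
where
$$
X=4P^K\cD\cD_K\bar Z-6\,\cD P^K\,\cD_K\bar Z-26\,Z\,\cD\bar Z+\nabla^eP\,\cD\nabla_e\bar P\,.
$$

\section{Proof of Theorem 1}

Suppose that (\ref{weyl}) or (\ref{maxwell}) satisfies Huygens' principle on an open set of type II or of type D. We shrink this set whenever convenient. Choose the dyad so that
$$
\Psi_0=\Psi_1=0\,,\qquad \psi:=6\Psi_2\neq0\,.
$$

\medskip
{\bf Lemma 1.} {\it After a conformal transformation, $\kappa=\sigma=\rho=0$ and $D\psi=0$.}

\medskip
{\it Proof.} Rescale the metric so that $|\psi|=1$, and then the dyad so that $\epsilon=0$. We have $P=\psi x^2y^2+O(x^3)$, so (\ref{nabla}) gives $\nabla_eP=2\tau_e\psi xy^3+O(x^2)$.

At $x=\bar x=0$ the quantities $P^K$, $\nabla_eP$ and $\cD P^1$ vanish, while $Z=-\kappa\psi/2$ and $\cD P^0=\kappa\psi/2$. Hence $Q_1=-4|\kappa\psi|^2$ and $Q_2=0$ there. Condition V gives $\kappa=0$.

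Put $\omega=3\rho-D\psi/\psi$, $a=\psi\omega/2$ and $s=-\psi\sigma/2$. By (\ref{Z}), $Z=ax+s\bar x$ up to terms of higher degree in $x,\bar x$. At $x=\bar x=0$ we therefore have $\nabla_{\bar\delta}Z=\rho a+\bar\sigma s$, and III gives
$$
Da=3(\rho a+\bar\sigma s)+\tfrac12\psi\Phi_{00}\,.
$$
Using this relation, we find the following coefficients of $x\bar x$ in the terms of V:
$$
\begin{array}{ll}
\nabla_eP\,\nabla^e\bar P: & -4|\sigma|^2-4|\rho|^2\,,\\[3pt]
Z\bar Z: & \frac14(|\omega|^2+|\sigma|^2)\,,\\[3pt]
P^K\cD_K\bar Z\ \text{ and }\ P^K\cD\bar Z_K: & \frac12\psi(D\bar a+\bar\rho\bar a+\sigma\bar s)=\bar\rho\bar\omega-|\sigma|^2+\frac14\Phi_{00}\,,\\[3pt]
\bar Z_K\cD P^K: & \frac12(D\psi+\rho\psi)\bar a-\frac32\sigma\psi\bar s=\rho\bar\omega-\frac14|\omega|^2+\frac34|\sigma|^2\,,\\[3pt]
P^K\bar P^{\dot K}U_{K\dot K}: & \frac14\Phi_{00}\,.
\end{array}
$$
The coefficient of $x\bar x$ is thus $-4|\rho-\bar\omega|^2-16|\sigma|^2$ in $Q_1$, and $4\Ima\rho\,\Ima\omega+4|\sigma|^2$ in $Q_2$. Condition V becomes
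\begin{multline*}
k_1(\Rea\rho-\Rea\omega)^2+(4k_1-k_2)|\sigma|^2\\
+k_1(\Ima\rho)^2+(2k_1-k_2)\Ima\rho\,\Ima\omega+k_1(\Ima\omega)^2=0\,.
\end{multline*}
By (\ref{ineq}) this quadratic form is positive definite. Hence $\sigma=0$, $\rho$ is real and $\omega=\rho$, that is, $D\psi=2\rho\psi$. Since $|\psi|=1$, it follows that $\rho=0$. \hfill$\square$

\medskip
We now discard the part of the metric that has negative boost weight.

\medskip
{\bf Lemma 2.} {\it There is a metric
\begin{equation}\label{g0}
g_0=2du\left[dv+v(W dz+\bar Wd\bar z)+v^2F\,du\right]-2dz\,d\bar z\,,
\end{equation}
with $W(z,\bar z)$ complex, $F(z,\bar z)$ real and $\Psi_2\neq0$, which has the following property. For every real $f(z,\bar z)$, the metric $e^{2f}g_0$ satisfies III, V and VI at the points of the surface $\Sigma=\{u=v=0\}$.}

\medskip
{\it Proof.} By Lemma 1 the metric belongs to Kundt's class (\cite{SKMHH}, Ch.~31). It can be written as
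$$
g=2du\,(dv+w_idx^i+H\,du)-h_{ij}(u,x)\,dx^idx^j\,,
$$
with $D$ proportional to $\partial_v$. For such a metric $\Psi_1$ vanishes exactly when $\partial_v^2w_i=0$, and in that case $6\Psi_2-\partial_v^2H$ does not depend on $v$. So $w_i$ has degree at most one in $v$, and $D\psi=0$ shows that $H$ has degree at most two.

Pull $g$ back by $(u,v)\mapsto(ru,v/r)$. As $r\to0$, the resulting metrics and all their derivatives converge at the points of $\Sigma$. The limit is obtained by keeping the term of degree one in $w_i$ and the term of degree two in $H$, and by setting $u=0$ in all coefficients. The value of $\Psi_2$ on $\Sigma$ does not change.

Conditions III, V and VI are tensorial and continuous in a finite jet of the metric, so they hold for the limit on $\Sigma$. The same argument applies to $e^{2f(x)}g$, on which Huygens' principle also holds. Finally, take isothermal coordinates for $h_{ij}(0,x)$, remove the conformal factor, and rescale $v$ by that factor. This gives (\ref{g0}). \hfill$\square$

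\medskip
From now on we work with $g_0$, and write $\partial=\partial_z$. The form (\ref{g0}) is preserved by a holomorphic change $\tilde z=\phi(z)$, combined with $\tilde g_0=|\phi_z|^2g_0$ and $\tilde v=|\phi_z|^2v$. Under this change
\begin{equation}\label{gauge}
\tilde W=(W-\phi_{zz}/\phi_z)/\phi_z\,,\qquad \tilde F=F/|\phi_z|^2\,.
\end{equation}
We say that $f$ has \emph{weight} $(p,q)$ if $f\,dz^pd\bar z^q$ is invariant. The operators
$$
f'=\eth f=\partial f-pWf\,,\qquad \bet f=\bar\partial f-q\bar Wf
$$
raise $p$ and $q$ respectively by one. With $J=\bar\partial W$ they satisfy
\begin{equation}\label{comm}
\eth\bet f-\bet\eth f=(pJ-q\bar J)f\,.
\end{equation}
Both $F$ and $J$ have weight $(1,1)$.

Take the tetrad $D=\partial_v$, $\Delta=\partial_u-v^2F\partial_v$, $\delta=\partial-vW\partial_v$. The NP commutators show that the only nonzero spin coefficients are
$$
\tau=-\bar\pi=2\beta=2\bar\alpha=\tfrac12W\,,\quad \mu=\tfrac12v(J-\bar J)\,,\quad \gamma=vG\,,\quad \nu=v^2\bet F\,,
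$$
where $G=F+\frac14(J-\bar J)$. The NP Ricci identities then give
\begin{equation}\label{P}
P=\psi x^2y^2+4v\,\bet G\,x^3y+v^2\,\bet^2F\,x^4\,,\qquad \psi=2F+2J-\bar J\,.
\end{equation}
They also give $U=2Fx\bar x$ at any point of $\Sigma$ where $W=\partial W=0$.

Introduce the real function $E$ and the complex function $Y$ by
$$
E=\tfrac14(J+\bar J-8F)\,,\qquad Y=\bpsi+4E\,.
$$
In terms of these,
\begin{equation}\label{FGJ}
F=\tfrac1{12}(\psi+\bpsi-4E)\,,\qquad G=\tfrac16(\psi-2E)\,,\qquad J=\tfrac16(3\psi+Y)\,.
\end{equation}
The factors in (\ref{comm}) for the weights $(1,1)$ and $(2,1)$ are
\begin{equation}\label{ThOm}
\Theta=J-\bar J=\tfrac13(\psi-\bpsi)\,,\qquad \Omega=2J-\bar J=\tfrac16(5\psi-\bpsi+4E)\,.
\end{equation}

\medskip
{\bf Lemma 3.} {\it Let $b=k_2/(8k_1-2k_2)$, which is positive by (\ref{ineq}). Then on $\Sigma$}
\begin{align}
\psi''&=0\,,\label{S1}\\
12\,\eth\bet E&=\psi Y\,,\label{S2}\\
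\psi E''+3\psi'E'+b\,\psi'Y'&=0\,,\label{S3}\\
\psi E'''+4\psi'E''&=0\,.\label{S4}
\end{align}

{\it Proof.} The equations are covariant under (\ref{gauge}). It therefore suffices to prove them at a point $p_0\in\Sigma$ where $\partial^jW=0$ for $0\le j\le6$, since a polynomial $\phi$ achieves this at any given point. At $p_0$ all spin coefficients vanish, and $\eth^j=\partial^j$ for the orders that occur.

From (\ref{Z}), (\ref{nabla}) and (\ref{P}) we obtain
\begin{equation}\label{Z0}
Z=a_1x^2y\bar y+a_2xy^2\bar x+v\,(a_3x^3\bar y+a_4x^2y\bar x)+O(v^2)\,x^3\bar x\,,
\end{equation}
where
$$
a_1=\bet E-\tfrac14\bar W\psi\,,\qquad a_2=\tfrac14W\psi-\tfrac12\psi'\,,
$$
and, up to terms with a factor $W$ or $\bar W$,
$$
a_3=\bet^2(G-2F)=\tfrac16\bet^2(2E-\bpsi)\,,\qquad a_4=\tfrac34\Theta\psi-3\,\eth\bet G\,.
$$

At $p_0$ we have $3U^{KL}P_{KL}=-2F\psi x\bar x$. In three times the left side of III, the coefficient of $\bar x^2$ is $-\partial a_2=\psi''/2$. This proves (\ref{S1}). By (\ref{comm}) and (\ref{FGJ}), the coefficient of $x\bar x$ is
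$$
2\bar\partial a_2-2a_4-2\partial a_1-2F\psi=-4\,\eth\bet E+\psi(\bar J-2F)\,.
$$
Since $\bar J-2F=Y/3$, this proves (\ref{S2}).

Next we take the coefficient of $x\bar x^3$ in V and that of $x\bar x^4$ in VI. Each is a polynomial in $W$, $\bar W$, $F$ and their derivatives. Under linear changes of $z$, the quantities $W$ and $\partial$ have weight $(1,0)$, their conjugates have weight $(0,1)$, and $F$ has weight $(1,1)$. For a coefficient of $x^j\bar x^l$ we have $p-q=l-j$, while $p+q$ is the total number of derivatives of the metric, which is $6$ for V and $7$ for VI. Our two coefficients therefore have weights $(4,2)$ and $(5,2)$.

The only variables with $q=0$ are the $\partial^jW$, and they vanish at $p_0$. Hence no monomial of degree three or more contributes. We may drop the cubic terms of V and VI, and compute each factor of the quadratic terms to first order in $W$, $\bar W$ and $F$. To this order covariant derivatives are partial derivatives, and $\cD$ and $\cD_0$ both reduce at $x=0$ to
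$$
d=\partial_v+\bar x\,\partial\,.
$$

Modulo $x^2$, equations (\ref{P}) and (\ref{Z0}) now give
$$
\nabla_eP=0\,,\quad P^1=0\,,\quad P^0=\tfrac12\psi x\,,\quad \cD P^0=\tfrac12\psi'x\bar x\,,\quad Z=-\tfrac12\psi'x\bar x\,.
$$
By (\ref{S1}), the derivatives of $Z$ that occur in $Q_1$, $Q_2$ and $\bar X$ vanish modulo $x^2$. At $x=0$, again using (\ref{S1}), we have $\bar Z=E'\bar x^2+\frac13vE''\bar x^3$. So at $p_0$ and $x=0$,
$$
\bar Z=E'\bar x^2\,,\qquad d\bar Z=\tfrac43E''\bar x^3\,,\qquad d^2\bar Z=\tfrac53E'''\bar x^4\,,
$$
$$
d\bar P^{\dot 1}=-\left(\tfrac12\bpsi'+\bar G'\right)\bar x^3=-\tfrac13(2\bpsi'-E')\bar x^3\,.
$$

The coefficient of $x\bar x^3$ in $Q_1$ is therefore $8\psi'E'+\frac83\psi E''$. In $Q_2$ it is
$$
\tfrac12\psi'E'+\tfrac16\psi'(2\bpsi'-E')-\tfrac23\psi E''-\psi'E'=-\tfrac23(\psi E''+3\psi'E')+\tfrac13\psi'Y'\,.
$$
Condition V gives (\ref{S3}). Finally, $\bar X$ has no term linear in $x$, and the coefficient of $x\bar x^4$ in $X$ is
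$$
\tfrac{10}3\psi E'''-4\psi'E''+\tfrac{52}3\psi'E''=\tfrac{10}3(\psi E'''+4\psi'E'')\,.
$$
Condition VI gives (\ref{S4}). \hfill$\square$

\medskip
The complex conjugate of (\ref{S2}), together with (\ref{comm}), gives
\begin{equation}\label{N}
\bet E'=N:=\tfrac1{12}\bpsi(\psi+4E)\,,\qquad \bet E''=N'-\Omega E'\,.
\end{equation}

We call $f$ an \emph{$\eth$-constant} if $f'=0$. If $t\neq0$ and $t'=1$, then distinct powers of $t$ are linearly independent over the $\eth$-constants on every open set, because they are eigenfunctions of $t\eth$ with distinct eigenvalues. We may thus integrate with respect to $t$ and compare coefficients.

\medskip
{\bf Lemma 4.} {\it $\psi'=0$ on $\Sigma$.}

\medskip
{\it Proof.} Suppose that $\psi'\neq0$ on an open set. Subtracting (\ref{S4}) from the derivative of (\ref{S3}) gives $Y''=0$. Put
$$
m=\bet\psi'\,,\qquad n=\bet Y'\,,\qquad c=\bet\psi-\psi m/\psi'\,.
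$$
By (\ref{comm}) and $\psi''=Y''=0$,
\begin{equation}\label{mnc}
m'=\Omega\psi'\,,\qquad n'=\Omega Y'\,,\qquad c'=(\Theta-\Omega)\psi=-J\psi\,.
\end{equation}
Apply $\bet$ to (\ref{S3}), and use (\ref{N}) and (\ref{S3}) itself. The result is
\begin{equation}\label{int}
cE''+\psi(N'-\Omega E')+\psi'(3N+bn)=0\,.
\end{equation}

Division by the $\eth$-constant $\psi'$ commutes with $\eth$. We divide $\psi,\bpsi,E,Y,J,\Omega$ by $\psi'$, and $n,c,N$ by $\psi'^2$, keeping the same letters. Arguments involving complex conjugation always refer to the undivided functions. Now $\psi=t$ with $t'=1$, and (\ref{S3}) reads $(t^3E')'=-bt^2Y'$. Integrating, we find
$$
Y=Y_0+\eta t\,,\qquad E=Ct^{-2}+E_0+E_1t\,,\qquad E_1=-\tfrac13b\eta\,,
$$
with $\eth$-constant coefficients. The remaining quantities in (\ref{int}) are
$$
\Omega=\tfrac16(5t-Y+8E)=\tfrac43Ct^{-2}+\Omega_0+\Omega_1t\,,\qquad N=\tfrac1{12}(Y-4E)(t+4E)\,,
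$$
$$
c=c_0-\tfrac1{12}Y_0t^2-\tfrac1{18}(3+\eta)t^3\,,\qquad
n=n_0+\eta\left(-\tfrac43Ct^{-1}+\Omega_0t+\tfrac12\Omega_1t^2\right),
$$
where $6\Omega_0=8E_0-Y_0$ and $6\Omega_1=5-\eta+8E_1$.

The coefficient of $t^{-2}$ in (\ref{int}) is
\begin{equation}\label{c1}
-\tfrac12CY_0+\tfrac13C(Y_0-8E_0)+2C\Omega_0=-\tfrac12CY_0=0\,.
\end{equation}
The coefficient of $t^2$ is
\begin{equation}\label{c2}
\tfrac5{12}(\eta-4E_1)(1+4E_1)-\tfrac52E_1\Omega_1=\tfrac5{36}\,\eta\left[3(1+3b)-b(5+8b)\eta\right]=0\,.
\end{equation}
So $\eta=Y'/\psi'$ is locally a non-negative real number.

Suppose that $C\neq0$ on an open set. There $Y_0=0$ by (\ref{c1}), so $\bpsi+4E=\eta\psi$. The imaginary part of this equation is $(1+\eta)\Ima\psi=0$, whence $\bpsi=\psi=t$. But $\bpsi=Y-4E$ contains the term $-4Ct^{-2}$. Hence $C=0$.

If $\eta=0$, the coefficient of $t$ in (\ref{int}) is $\frac13(Y_0-4E_0)=\frac13\bpsi$, which is not zero. By (\ref{c2}) we must therefore have
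\begin{equation}\label{eta}
\eta=\frac{3(1+3b)}{b(5+8b)}\,,\qquad E_1=-\frac{1+3b}{5+8b}\,.
\end{equation}

Since $C=0$, we have $E'=E_1\psi'$. Both $E$ and $E_1$ are real, so conjugation gives $\bet E=E_1\bet\bpsi$. Apply $\eth$ to this equation. By (\ref{comm}) and (\ref{S2}),
$$
\eth\bet\bpsi=\eth\bet Y-4\,\eth\bet E=n+\Theta Y-\tfrac13\psi Y=n-\tfrac13\bpsi Y\,,
$$
and we obtain $\psi Y=E_1(12n-4\bpsi Y)$. Compare the coefficients of $t^2$ and divide by $\eta$. With (\ref{eta}) this gives
$$
1=E_1(5-5\eta+24E_1)=\frac{(1+3b)(3+4b)}{b(5+8b)}\,.
$$
Thus $4b^2+8b+3=0$, which is impossible for $b>0$. \hfill$\square$

\medskip
{\bf Lemma 5.} {\it $E'=0$ on $\Sigma$.}

\medskip
{\it Proof.} By Lemma 4 and (\ref{S3}), $E''=0$. Then (\ref{N}) gives $N'=\Omega E'$, that is,
\begin{equation}\label{B}
(\psi+4E)\,\bpsi'=(10\psi-6\bpsi+8E)\,E'\,.
\end{equation}
The complex conjugate of this equation is
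\begin{equation}\label{Bc}
Y\,\bet\psi=(10\bpsi-6\psi+8E)\,\bet E\,.
\end{equation}

Suppose that $E'\neq0$ on an open set. Divide by powers of the $\eth$-constant $4E'$, as we did with $\psi'$ above, and put $t=\psi+4E$. Then $t'=1$, and after shrinking the set we may assume that $t\neq0$ and choose a branch of $t^{1/2}$. Now $\psi$ is a nonzero $\eth$-constant, and (\ref{B}) reads $t\bpsi'+\frac32\bpsi=2\psi+\frac12t$. Hence
$$
\bpsi=\tfrac15t+\tfrac43\psi+Ct^{-3/2}\,,\qquad Y=\tfrac65t+\tfrac13\psi+Ct^{-3/2}\,,\qquad C'=0\,.
$$
Integrating $\eth\bet\psi=\Theta\psi$ and (\ref{S2}), we get
$$
\bet\psi=-\tfrac1{30}\psi t^2+\cdots\,,\qquad \bet E=\tfrac1{20}\psi t^2+\cdots\,,
$$
where the dots denote finitely many lower powers of $t$. The coefficients of $t^3$ on the two sides of (\ref{Bc}) are $-\psi/25$ and $\psi/5$. This contradicts $\psi\neq0$. \hfill$\square$

\medskip
We can now finish the proof. By Lemma 5 and (\ref{N}), $N=0$, so $\psi=-4E$ is real. Then (\ref{FGJ}) gives $F=\psi/4$ and $J=\psi/2$, and Lemma 4 gives $W=\partial\log|\psi|$. With $\varepsilon=\operatorname{sign}\psi$ and $\tilde v=|\psi|v$ we have
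$$
|\psi|\,g_0=2du\left(d\tilde v+\tfrac14\varepsilon\tilde v^2du\right)-2|\psi|\,dz\,d\bar z\,.
$$
The metric $2|\psi|\,dz\,d\bar z$ has Gaussian curvature $-J/|\psi|=-\varepsilon/2$. So $|\psi|g_0$ is a product of two surfaces of constant curvature, and its curvature tensor is parallel. The NP equations for this product give
$$
\Psi_2=-2\Lambda\,,\qquad \Phi_{11}-3\Lambda=\tfrac14\varepsilon\,,\qquad \Phi_{11}+3\Lambda=-\tfrac14\varepsilon\,,
$$
and the other components of $\Phi_{AB\dot A\dot B}$ vanish. Hence $U=0$, $\Lambda\neq0$ and $P\neq0$. The left side of V reduces to $-2(4k_1+k_2)\Lambda P\bar P$, which is not zero. This contradicts Lemma 2 and proves Theorem 1, for type D as well as for type II. \hfill$\square$

\medskip
{\it Proof of Theorem 2.} The Petrov types divide the space-time into finitely many locally closed sets, so the union of their interiors is open and dense. The sets of types II and D have empty interior by what we have just proved, and that of type III has empty interior by Theorem 4. The interior of the set where the Weyl tensor vanishes is locally conformally flat. On the interior of the set of type N, Theorem 3 applies. \hfill$\square$

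\section{Conclusions}

Conditions III, V and VI are incompatible with a double principal null direction on an open set. Together with Theorems 3 and 4, this proves the plane wave conjecture for Weyl's equation and for Maxwell's equations on all algebraically special space-times, in the form of Theorem 2. No field equations, symmetries or analyticity are assumed.

The full conjecture is not proved here. Any further example must contain an open set of Petrov type I, and there the reduction in Lemmas 1 and 2 is not available. We also leave type II open for the conformally invariant scalar wave equation. Its constants $(k_1,k_2)=(3,4)$ satisfy (\ref{ineq}), but Lemma 4 depends on condition VI, which is not available for that equation.

\end{document}
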